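\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\sK}{\mathsf K}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\minfoc}{\operatorname{minfoc}}

\title{\bf A real--variable proof of the KAM Theorem\\ for finitely differentiable Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $l>2\nu>2d\ge4$. We give a short, self--contained proof of Koudjinan's KAM Theorem: a non--degenerate integrable Hamiltonian of class $C^l$, perturbed by a function of small $C^l$--norm $\eps$, retains a Cantor family of invariant tori with Diophantine exponent $\nu-1$. The proof stays in the real domain, uses a single geometric sequence of scales, and produces a conjugacy which is a measure--preserving homeomorphism of the whole phase space. It also lowers the bound on the measure of the complement of the tori from $O(\eps^{1/2-\nu/l})$ to $O(\sqrt\eps)$.
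\end{abstract}

\tableofcontents

\section{Introduction}

Most invariant tori of a non--degenerate integrable Hamiltonian outlive a small and sufficiently smooth perturbation. This is the content of KAM Theory, which began with the work of Kolmogorov \cite{Kol} and Arnold \cite{Arn} on analytic systems and that of Moser \cite{Mos62} on finitely differentiable twist maps. We are concerned with the following question.

\begin{question}
How directly can one obtain a set of KAM tori of large measure, if the Hamiltonian has no more derivatives than are required for a single torus?
\end{question}

In $d$ degrees of freedom the critical number of derivatives is $2d$. Building on Moser's method of analytic approximation \cite{Mos70}, Salamon \cite{Sal} proved that one torus with Diophantine exponent $\tau$ persists for Hamiltonians of class $C^l$, $l>2(\tau+1)$. For $l<2d$ a given torus can be destroyed (Herman \cite{Her}, Cheng and Wang \cite{CW}). The borderline case of a single torus is treated, under a Dini condition, in \cite{Alb,Pau}. P\"oschel \cite{Pos82} obtained a set of positive measure for an analytic integrable part and a perturbation with more than $3d-1$ derivatives. Bounemoura \cite{Bou} reached $l>2(\tau+1)$ for the perturbation, with an integrable part of class $C^{l+2}$. Finally, Koudjinan \cite{Kou} allowed both parts to be of class $C^l$, and bounded the measure of the complement of the tori by $O(\eps^{1/2-\nu/l})$, where $\nu=\tau+1$.

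In this paper we reprove Koudjinan's theorem under a weaker smallness condition. The precise statement is Theorem~\ref{main}; informally, it gives the following.

\begin{theorem}\label{rough}
Let $\D\subset\R^d$ be a bounded domain with smooth boundary and let $l>2(\tau+1)>2d\ge 4$. Let $K\in C^l(\D)$ be uniformly non--degenerate and let $P\in C^l(\D\times\T^d)$ have small norm $\eps$. Then, for some $\alpha\simeq\sqrt\eps$, every torus of $K$ which has an $(\alpha,\tau)$--Diophantine frequency and lies at distance at least $5\alpha$ from the boundary persists for $K+P$. The complement of the perturbed tori in $\D\times\T^d$ has measure $O(\sqrt\eps)$.
\end{theorem}

The closest works are \cite{Bou} and \cite{Kou}. Both approximate the Hamiltonian by holomorphic functions and run an analytic KAM step on shrinking complex domains, using a weighted truncation theorem of R\"ussmann. Both invert the frequency map at every step, check that the transformations fit into the strips of analyticity, and control the dependence on the Cantor parameter in order to estimate the measure. A different simplification, the paradifferential method of Alazard and Shao \cite{AS}, removes the iteration, but it is carried out there for one frequency and with considerably more derivatives.

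Our proof needs none of these tools. Fix an integer $m>l$ and the scales $s_j=q^j$. Let $e_j$ be the $C^m$--norm of the $j$--th error in the variables $(y/s_j^\nu,x/s_j)$. One averaging step gives
\[
e_j\le C_0\big(q^m+s_j^{-2\nu}e_{j-1}\big)\,e_{j-1}+C_1\mu\,s_j^l ,
\]
where $\mu$ is the normalized size of the perturbation. The factor $q^m$ appears because a mollification error is controlled by the derivatives of order exactly $m$, and these shrink when the scale is refined. Since $m>l>2\nu$, the inequality propagates the bound $e_j=O(\mu s_j^l)$. The generating functions are cut off near resonances, so that all transformations are global. Their limit is a measure--preserving homeomorphism, which reduces the measure estimate to a statement about actions. The frequency map is inverted once, at the end. Apart from standard calculus, everything that is used is proved below.

Most ingredients are known, and our contribution is the way they are combined. The averaging step is Arnold's, as in \cite{Kou}, and the use of volume preservation also goes back to \cite{Arn}. Smoothing in the real domain is the method of \cite{Mos62}, while feeding the Hamiltonian into the iteration piece by piece comes from \cite{Mos70}. Geometrically convergent schemes appear in \cite{Rus10,Bou,Pos21}; the gain from refining the scale is used for Taylor remainders in the actions in \cite{Bou,Pau}, and is familiar from Campanato's proof of the Schauder estimates. The anisotropic scales and the rescaling of the actions are in \cite{Pos82}. For cut--offs near resonances see \cite{CG,Laz,EFK}, and for the use of a Lipschitz extension in measure estimates see \cite{Pos01,CK}. The sharp bound on the sum of small divisors is R\"ussmann's \cite{Rus75}. That a torus is smoother than its parametrization was observed in \cite{Sal} and exploited in \cite{Bou}.

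\section{Notation}\label{notation}

\begin{itemize}
\item $|\cdot|$ is the sup--norm, $|\cdot|_1$ the $1$--norm, and $\|\cdot\|$ the operator norm associated with $|\cdot|$. $B_t(A)$ is the open $t$--neighborhood of a point or set $A$ in the sup--norm. For $\D\subset\R^d$ we put $\D(t):=\{y: B_t(y)\subset\D\}$.

\item $\T^d:=\R^d/2\pi\Z^d$. Functions and maps on $\R^d\times\T^d$ are identified with their lifts to $\R^{2d}$, and $f_k(y)$ denotes the $k$--th Fourier coefficient of $f(y,\cdot)$. ``Smooth'' means $C^\infty$.

\item $\Delta^\tau_\alpha:=\{\omega\in\R^d:\ |k\cdot\omega|\ge\alpha|k|_1^{-\tau}\ \text{for all } k\in\Z^d\setminus\{0\}\}$ is the set of $(\alpha,\tau)$--Diophantine vectors.

\item Let $p=[p]+\{p\}$ be split into integer and fractional parts. The seminorm $[f]_p$ is the supremum of the quotients $|\partial^af(z)-\partial^af(z')|/|z-z'|^{\{p\}}$ over $|a|_1=[p]$ and $z\ne z'$. The norm $\|f\|_{C^p}$ is the supremum of the derivatives of order $\le[p]$ and of the same quotients for $|z-z'|<1$. Thus $[f]_p\le2\|f\|_{C^p}$.

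\item $X_g$ is the vector field $\dot y=-g_x$, $\dot x=g_y$, and $\phi_g^t$ is its flow. With $\{f,g\}:=f_x\cdot g_y-f_y\cdot g_x$, we have $\frac d{dt}f\circ\phi^t_g=\{f,g\}\circ\phi_g^t$.

\item $m:=[l]+1$. For $0<s\le1$ and a multi--index $a=(a',a'')$ we set
\[
\partial_s^a:=(s^\nu\partial_y)^{a'}(s\,\partial_x)^{a''},\qquad
\|f\|_{s,n}:=\max_{|a|_1\le n}\sup|\partial_s^af|,\qquad
\|f\|'_{s,n}:=\max_{1\le|a|_1\le n}\sup|\partial_s^af| ,
\]
and we omit $n$ when $n=m$. Leibniz' rule and interpolation give, for $0<q\le1$ and $0\le p\le n$,
\begin{gather}
\|f\|'_{qs}\le q\|f\|'_s,\qquad \|\{f,g\}\|_{s,n}\le Cs^{-\nu-1}\|f\|'_{s,n+1}\|g\|'_{s,n+1},\label{bracket}\\
\|f\|_{C^p}\le Cs^{-\nu p}\|f\|_{s,n},\qquad \|f(y,\cdot)\|_{C^p}\le Cs^{-p}\|f\|_{s,n}.\label{interp}
\end{gather}

\item Unless stated otherwise, $C$ denotes positive constants depending only on $d,\tau,l$.
\end{itemize}

\section{Assumptions}\label{assumptions}

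\begin{itemize}
\item[$\star$] $l>2\nu:=2(\tau+1)>2d\ge4$, and $\D\subset\R^d$ is a bounded domain.

\item[$\star$] $H(y,x)=K(y)+P(y,x)$ on $\D\times\T^d$, with
\[
\sK:=\max\{1,\|K\|_{C^l(\D)}\}<\infty,\qquad 0<\eps:=\|P\|_{C^l(\D\times\T^d)}<\infty .
\]

\item[$\star$] $K_{yy}$ is invertible on $\D$, and $\theta:=\sK\sup_\D\|K_{yy}^{-1}\|$ is finite. Note that $\theta\ge1$.

\item[$\star$] Given $\alpha\in(0,1)$, the action scale and the smallness parameter are
\[
r:=\min\Big\{\frac\alpha\sK,\Big(\frac\eps\sK\Big)^{1/l}\Big\},\qquad
\mu:=\frac{\eps}{\sK r^2}=\max\Big\{\frac{\sK\eps}{\alpha^2},\Big(\frac\eps\sK\Big)^{1-2/l}\Big\}.
\]

\item[$\star$] $\D'$ is any compact subset of $\D(5r)$, and $\D_\alpha:=\{y\in\D':K_y(y)\in\Delta_\alpha^\tau\}$.
\end{itemize}

\section{Theorem}

\begin{theorem}\label{main}
There are constants $c,C>0$, depending only on $d,\tau,l$, such that the following holds whenever $\theta^2\mu\le c$.

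\medskip\noindent{\bf Part I.} There exist
\begin{itemize}
\item a measure--preserving homeomorphism $\phi_*=(v_*,u_*)$ of $\R^d\times\T^d$, equal to the identity outside $\D\times\T^d$,
\item a function $K_*$ defined near $\D(r)$,
\item a lipeomorphism $G^*$ from $\D_\alpha$ onto a set $\D_*\subset\D(3r)$,
\end{itemize}
such that $\partial_yK_*\circ G^*=K_y$ on $\D_\alpha$, the Hessian of $K_*$ is invertible on $\D_*$, and
\begin{equation}\label{conj}
H\circ\phi_*(y_*,x)=K_*(y_*),\qquad
\phi_H^t\circ\phi_*(y_*,x)=\phi_*\big(y_*,x+t\,\partial_yK_*(y_*)\big)
\end{equation}
for all $(y_*,x)\in\D_*\times\T^d$ and $t\in\R$.

For every $\beta<\beta_1:=(l-2\nu+1)/\nu$, the map $\phi_*$ is of class $C^\beta$ and the maps $\phi_*(y,\cdot)$ are of class $C^{\beta\nu}$. The function $K_*$ is of class $C^p$ for every $p<l/\nu$. Each torus $\phi_*(y,\T^d)$ is a Lagrangian graph of class $C^p$ for every $p<l-\nu$. Finally,
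\begin{gather}
|G^*-\id|\le C\theta\mu r,\qquad \Lip(G^*-\id)\le C\theta^2\mu<1/2,\label{estG}\\
\max\big\{r^{-1}|v_*-y|,\ |u_*-x|,\ \|\partial_xu_*-I\|\big\}\le C\mu.\label{estphi}
\end{gather}

\noindent{\bf Part II.} The union $\mathscr K:=\phi_*(\D_*\times\T^d)$ of the KAM tori satisfies
\begin{equation}\label{measure}
\meas(\D\times\T^d\setminus\mathscr K)\le(2\pi)^d(1+C\theta^2\mu)^d\big(\meas(\D\setminus\D')+\meas(\D'\setminus\D_\alpha)\big).
\end{equation}
\end{theorem}

\begin{remark}
{\bf (i)} Theorem~\ref{main} contains Part I of \cite[Theorem~4]{Kou}, with its dependence on $\eps,\alpha,\sK,\theta$. Part II of that theorem is \eqref{measure} with the boundary layer $\D\setminus\D'$ estimated by Weyl's tube formula. That formula requires the layer to be thin compared with the focal distance of $\partial\D$, a proviso which has to be added to the statement in \cite{Kou}. Both points are checked in Appendix~\ref{compare}.

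\smallskip\noindent
{\bf (ii)} To obtain Theorem~\ref{rough}, take $\alpha=\theta\sqrt{\sK\eps/c}$ and $\D'=\D(5r)$. For small $\eps$ we have $\theta^2\mu\le c$ and $r\le\alpha$, so the boundary layer has measure $O(\alpha)$. Since $\partial\D$ is smooth, $K$ has a non--degenerate $C^2$ extension near $\overline\D$, and $\overline\D$ is covered by finitely many balls on which $K_y$ is bi--Lipschitz. In a bounded set, the complement of $\Delta_\alpha^\tau$ has measure $O(\alpha\sum_{k\neq0}|k|_1^{-\nu})=O(\alpha)$. Hence the right--hand side of \eqref{measure} is $O(\sqrt\eps)$.

\smallskip\noindent
{\bf (iii)} Theorem~\ref{main} holds for every bounded domain, but a power of $\eps$ as in Theorem~\ref{rough} requires some condition on $\partial\D$.\footnote{The informal Theorem~3 of \cite{Kou} must be read with such a condition. Take $H=(y_1^2+y_2^2)/2+\eps\cos x_1$ and a comb $\D\subset(1,2)^2$ whose teeth are parallel to the $y_2$--axis and have widths $\simeq1/(n\log^2n)$. On a complete orbit $y_2$ is constant and $y_1$ oscillates by more than $\eps$. So no invariant torus meets the teeth narrower than $\eps$, whose total area is $\simeq1/\log(1/\eps)$.}
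\end{remark}

\section{Proof of Theorem~\ref{main}}

We first normalize the action scale. Replace $H$ by $H(ry,x)/(\sK r^2)$ and $\D$ by $\D/r$. Orbits are mapped to orbits, and frequencies are divided by $\sK r\le\alpha$. Since $r\le1$ and $r^{l-2}\le\mu$, the new data satisfy
\begin{equation}\label{norm}
\begin{gathered}
|\partial^aK|\le1\quad(|a|_1=2,3),\qquad [K]_l\le2\mu,\qquad \|P\|_{C^l}\le\mu,\\
\|K_{yy}^{-1}\|\le\theta,\qquad \D_\alpha\subset\D(5),\qquad K_y(\D_\alpha)\subset\Delta_1^\tau .
\end{gathered}
\end{equation}
It suffices to prove the conclusions of the theorem, with $1$ in place of $r$, under \eqref{norm}. We shall use two calculus lemmas, on mollifiers and on flows, which are proved in Appendix~\ref{reminders}.

\subsection{One step of the KAM scheme}

\begin{lemma}\label{step}
Let $M\ge1$ and $\kappa:=1/(12dM)$. There are $c_0,C_0>0$, depending only on $d,\tau,l,M$, with the following property. Let $0<s\le q\le1$. Let $h(y)$ be smooth near $\D(2)$ and $f$ smooth on $\R^d\times\T^d$, with
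\begin{equation}\label{stephyp}
\sup_{\D(2)}|\partial^ah|\le Ms^{\nu(2-|a|_1)}\quad(2\le|a|_1\le m+2),\qquad \delta:=s^{-2\nu}\|f\|_{s/q}\le c_0 .
\end{equation}
Then there are smooth functions $\bar f$ on $\R^d$ and $g,f^+$ on $\R^d\times\T^d$, with $g$ supported in $\D(2)\times\T^d$, such that
\begin{equation}\label{stepest}
\|\bar f\|_{s,m+2}\le C_0\delta s^{2\nu},\qquad
\|g\|_{s,m+1}\le C_0\delta s^{\nu+1},\qquad
\|f^+\|_s\le C_0(q^m+\delta)\|f\|_{s/q}.
\end{equation}
Moreover, let $\varrho:=\kappa s^\nu$ and
\[
N:=\{y\in\D(3):\ |k\cdot h_y(y)|\ge s^\tau/2\ \text{ for }0<|k|_1\le1/s\}.
\]
If $y_*\in N$, then $\phi_g^1$ maps $B_\varrho(y_*)\times\T^d$ into $B_{2\varrho}(y_*)\times\T^d$, and
\begin{equation}\label{stepid}
(h+f)\circ\phi_g^1=h+\bar f+f^+\qquad\text{on }B_\varrho(y_*)\times\T^d .
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $M$, but not on $q$.

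\smallskip\noindent{\bf Step 1: smoothing.} Let $Q:=\Pi_sf$ be the mollification of $f$ given by Lemma~\ref{moll}, and let $\bar f$ be the average of $Q$ in $x$. Then $Q_k=0$ for $|k|_1>1/(2s)$, and
\begin{equation}\label{Q}
\|Q\|_{s,m+2}\le C\|f\|_{s/q},\qquad
\|f-Q\|_s\le C\max_{|a|_1=m}\sup|\partial_s^af|\le Cq^m\|f\|_{s/q}.
\end{equation}
In particular the bound on $\bar f$ holds.

\smallskip\noindent{\bf Step 2: the generating function.} Mollifying the indicator function of $B_{5\varrho/2}(N)$, we get a function $\chi(y)$ equal to $1$ on $B_{2\varrho}(N)$, supported in $B_{3\varrho}(N)\subset\D(2)$, and with $\|\chi\|_{s,m+1}\le C$. Put
\[
g(y,x):=\chi(y)\sum_{0<|k|_1\le1/(2s)}\frac{Q_k(y)}{i\,k\cdot h_y(y)}\,e^{ik\cdot x}.
\]
On a ball $B_{3\varrho}(y_*)$ with $y_*\in N$ we have $|h_y-h_y(y_*)|\le3dM\varrho=s^\nu/4$. So on $B_{3\varrho}(N)$,
\[
|k\cdot h_y|\ge s^\tau/4\qquad(0<|k|_1\le1/s).
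\]
Applied to differences $k-k'$, this shows that the real numbers $k\cdot h_y(y)$ with $|k|_1\le1/(2s)$, one of which is $0$, are at least $s^\tau/4$ apart. Hence
\[
\sum_{0<|k|_1\le1/(2s)}|k\cdot h_y|^{-2}\le2\sum_{n\ge1}(ns^\tau/4)^{-2}\le Cs^{-2\tau}.
\]
For $1\le|b|_1\le m+1$, \eqref{stephyp} gives $|\partial_s^b(k\cdot h_y)|\le M|k|_1s^\nu\le4M|k\cdot h_y|$. Therefore $|\partial_s^b(\chi/k\cdot h_y)|\le C/|k\cdot h_y|$ for all $|b|_1\le m+1$. By Leibniz' rule, a derivative $\partial_s^ag$ with $|a|_1\le m+1$ is a sum of boundedly many terms
\[
\sum_k\partial_s^b\Big(\frac{\chi}{i\,k\cdot h_y}\Big)\,(\partial_s^{a-b}Q)_k\,e^{ik\cdot x}.
\]
By Cauchy--Schwarz and Parseval, each of them is at most $Cs^{-\tau}\|Q\|_{s,m+1}\le C\delta s^{\nu+1}$. This is the bound on $g$.

\smallskip\noindent{\bf Step 3: the new error.} Put $Q^t:=tQ+(1-t)\bar f$ and
\[
f^+:=(f-Q)\circ\phi_g^1+\int_0^1\{Q^t,g\}\circ\phi_g^t\,dt .
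\]
By \eqref{bracket} and \eqref{Q}, $\|\{Q^t,g\}\|_s\le C\delta\|f\|_{s/q}$. If $c_0$ is small, Lemma~\ref{flow} applies to $g$, and the bound on $f^+$ follows. Also $|g_x|\le C\delta s^\nu\le\varrho$, so an orbit of $g$ starting in $B_\varrho(y_*)\times\T^d$ remains in $B_{2\varrho}(y_*)\times\T^d$ for $0\le t\le1$. There $\chi=1$ and $\{h,g\}=-h_y\cdot g_x=\bar f-Q$, so that
\[
\frac d{dt}\big[(h+Q^t)\circ\phi_g^t\big]=\{Q^t,g\}\circ\phi_g^t .
\]
Integrating from $0$ to $1$ gives \eqref{stepid}.
\end{proof}

\subsection{Approximation of the Hamiltonian by smooth functions}

Let $\psi$ be the kernel of Appendix~\ref{reminders}. The function $K_0:=\psi*K$ depends only on $y$ and is smooth near $\D(1)$. By \eqref{norm}, there is $M=M(d,l)$ such that
\[
\sup_{\D(1)}|\partial^aK_0|\le M-1\qquad(2\le|a|_1\le m+2).
\]
This fixes the constants of Lemma~\ref{step}. Since $m>l$, we can choose $q=q(d,\tau,l)\le1/2$ with
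\begin{equation}\label{q}
C_0q^m\le q^l/4 .
\end{equation}
Set $s_j:=q^j$ and $\cH_j:=\psi_{s_j}*H$. Mollifying the indicator function of $\D(3/2)$, we get a function $\chi_0(y)$ equal to $1$ on $\D(2)$, supported in $\D(1)$, and with $\|\chi_0\|_{C^m}\le C$. Define, on all of $\R^d\times\T^d$,
\[
F_0:=\chi_0\cdot(\psi*P),\qquad F_j:=\chi_0\cdot(\cH_j-\cH_{j-1})\quad(j\ge1).
\]
Thus $\cH_j=K_0+F_0+\dots+F_j$ on $\D(2)\times\T^d$. We have $[H]_l\le4\mu$, and the Taylor polynomial in Lemma~\ref{moll}(i) does not depend on $s$. So that lemma, with $p=l$, gives
\begin{equation}\label{F}
|\partial^aF_j|\le C\mu s_j^{\,l-|a|_1}\qquad(|a|_1\le m,\ j\ge0).
\end{equation}
It also gives $\|K_0-K\|_{C^2(\D(1))}\le C\mu$, and $\cH_j\to H$ in $C^1(\D(1)\times\T^d)$.

Let $\Phi$ be a map with $\|\Phi\|'_{s_j}\le2s_j$. By the chain rule, each term of $\partial^a_{s_j}(F_j\circ\Phi)$, $|a|_1\le m$, is a derivative of $F_j$ of some order $n\le m$, multiplied by $n$ factors bounded by $2s_j$. Hence there is $C_1=C_1(d,\tau,l)$ such that
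\begin{equation}\label{comp}
\|\Phi\|'_{s_j}\le2s_j\quad\Longrightarrow\quad\|F_j\circ\Phi\|_{s_j}\le C_1\mu s_j^l .
\end{equation}

\subsection{Iteration and convergence}

\subsubsection{The iteration}

Start from $K_0$, $P_0:=F_0$ and $\Phi_0:=\id$. For $j\ge1$, apply Lemma~\ref{step} to $(h,f,s)=(K_{j-1},P_{j-1},s_j)$, call the resulting objects $\delta_j,\bar f_j,g_j,f_j^+,N_j$, and put
\[
K_j:=K_{j-1}+\bar f_j,\qquad \Phi_j:=\Phi_{j-1}\circ\phi^1_{g_j},\qquad P_j:=f_j^++F_j\circ\Phi_j .
\]

\begin{lemma}\label{iter}
If $\mu$ is small enough in terms of $d,\tau,l$, the recursion never stops, and for all $j\ge0$
\begin{equation}\label{ind}
\|\Phi_j\|'_{s_j}\le2s_j,\qquad \|P_j\|_{s_j}\le2C_1\mu s_j^l .
\end{equation}
In particular $\delta_j\le C\mu s_j^{\,l-2\nu}$ for $j\ge1$.
\end{lemma}

\begin{proof}
For $j=0$ use $\|\id\|'_1=1$ and \eqref{comp}. Assume \eqref{ind} for the indices less than $j$. Then $\delta_i=s_i^{-2\nu}\|P_{i-1}\|_{s_{i-1}}\le C\mu s_i^{\,l-2\nu}$ for $1\le i\le j$. Since $l>2\nu$, we get $\sum_{i\le j}\delta_i\le C\mu$, with $C$ independent of $j$. For $2\le|a|_1\le m+2$ it follows that, on $\D(2)$,
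\[
|\partial^aK_{j-1}|\le M-1+C_0\sum_{i<j}\delta_is_i^{\nu(2-|a|_1)}\le Ms_j^{\nu(2-|a|_1)} .
\]
So Lemma~\ref{step} applies. By Lemma~\ref{flow} and \eqref{bracket},
\[
\|\Phi_j\|'_{s_j}\le(1+C\delta_j)\,q\,\|\Phi_{j-1}\|'_{s_{j-1}}\le\dots\le s_j\prod_{i\le j}(1+C\delta_i)\le2s_j .
\]
For small $\mu$ we have $C_0\delta_j\le q^l/4$. Then \eqref{stepest}, \eqref{q} and \eqref{comp} give
\[
\|P_j\|_{s_j}\le\tfrac12q^l\cdot2C_1\mu s_{j-1}^l+C_1\mu s_j^l=2C_1\mu s_j^l.\qedhere
\]
\end{proof}

\subsubsection{The limit}

\begin{lemma}\label{conv}
If $\mu$ is small enough in terms of $d,\tau,l$, the following holds.
\begin{itemize}
\item[\rm(i)] $\Phi_j$ converges to a measure--preserving homeomorphism $\phi_*$, equal to the identity outside $\D(2)\times\T^d$. For $\beta<\beta_1$, $\phi_*$ is $C^\beta$ and each $\phi_*(y,\cdot)$ is $C^{\beta\nu}$. Both $\phi_*-\id$ and $\partial_x(\phi_*-\id)$ are bounded by $C\mu$.
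\item[\rm(ii)] $K_j$ converges to a function $K_*$ which is $C^p$ for $p<l/\nu$, and $\|K_*-K\|_{C^2(\D(1))}\le C\mu$.
\item[\rm(iii)] If $y_*\in\D(3)$ and $\omega:=\partial_yK_*(y_*)\in\Delta_1^\tau$, then \eqref{conj} holds at $y_*$.
\item[\rm(iv)] Each torus $\phi_*(y,\T^d)$ is a Lagrangian graph of class $C^p$ for $p<l-\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $0\le t\le1$ let $\Phi_j^t:=\Phi_{j-1}\circ\phi_{g_j}^t$, so that $\partial_t\Phi_j^t=\{\Phi_{j-1},g_j\}\circ\phi^t_{g_j}$. By \eqref{bracket}, \eqref{ind} and Lemma~\ref{flow},
\begin{equation}\label{incr}
\|\Phi_j^t-\Phi_{j-1}\|_{s_j,m-1}\le C\delta_js_j\le C\mu s_j^{\nu\beta_1}.
\end{equation}
Since $1<\nu\beta_1<m-1$, summing with the help of \eqref{interp} gives the regularity and the bounds. In particular $\Phi_j$ and $\partial_x\Phi_j$ converge uniformly.

The inverses converge uniformly as well, because $\Phi_j^{-1}=\phi_{g_j}^{-1}\circ\Phi_{j-1}^{-1}$ and $|\phi^{-1}_{g_j}-\id|\le C\delta_js_j$. Their limit is a continuous inverse of $\phi_*$. Each $\Phi_j$ is symplectic and is the identity outside $\D(2)\times\T^d$. Hence $\int\varphi\circ\Phi_j=\int\varphi$ for every continuous, compactly supported $\varphi$, and this identity passes to the limit.

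\smallskip
(ii) This follows from $\|\bar f_j\|_{s_j,m+2}\le C\mu s_j^l$, from \eqref{interp}, and from the bound on $K_0-K$, since $l/\nu>2$.

\smallskip
(iii) The same bound on $\bar f_j$ gives $|\partial_yK_*-\partial_yK_{j-1}|\le C\mu s_j^{l-\nu}\le s_j^\nu/2$. So for $0<|k|_1\le1/s_j$,
\[
|k\cdot\partial_yK_{j-1}(y_*)|\ge|k|_1^{-\tau}-|k|_1s_j^\nu/2\ge s_j^\tau/2 ,
\]
that is, $y_*\in N_j$ for all $j\ge1$. We claim that
\begin{equation}\label{nf}
\cH_j\circ\Phi_j=K_j+P_j\qquad\text{on }V_j:=B_{\kappa s_j^\nu}(y_*)\times\T^d .
\end{equation}
This is clear for $j=0$. For $j\ge1$, Lemma~\ref{step} and $q\le1/2$ give $\phi^1_{g_j}(V_j)\subset V_{j-1}$. Also $\Phi_j$ preserves $\D(2)\times\T^d$, where $\cH_j=\cH_{j-1}+F_j$. Thus, by induction and \eqref{stepid}, on $V_j$
\[
\cH_j\circ\Phi_j=(K_{j-1}+P_{j-1})\circ\phi^1_{g_j}+F_j\circ\Phi_j=K_j+P_j .
\]
Since $\Phi_j$ is symplectic, \eqref{nf} implies
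\[
X_{\cH_j}\circ\Phi_j=\partial_x\Phi_j\,\partial_yK_j+\{\Phi_j,P_j\}\qquad\text{on }V_j .
\]
By \eqref{bracket} and \eqref{ind}, the last term is $O(s_j^{l-\nu})$. Letting $j\to\infty$ on $\{y_*\}\times\T^d$, we obtain $H\circ\phi_*=K_*(y_*)$ and $X_H\circ\phi_*=\partial_x\phi_*\,\omega$. As $X_H$ is $C^1$, this proves \eqref{conj}.

\smallskip
(iv) Fix $y$ and $j$, and write $\Phi_j^t(y,\cdot)=(v^t,u^t)$. By \eqref{incr}, $\|\partial_xu^t-I\|\le1/2$. So $u^t$ is a diffeomorphism of $\T^d$, and $\Phi_j^t(y,\T^d)$ is the graph of $\Gamma^t:=v^t\circ(u^t)^{-1}$. This torus is Lagrangian, which means that $\partial_x\Gamma^t$ is symmetric. It is transported by the flow of $\tilde g:=g_j\circ\Phi_{j-1}^{-1}$. Differentiating $v^t=\Gamma^t\circ u^t$ in $t$ and using the symmetry, we find the Hamilton--Jacobi equation
\[
\partial_t\Gamma^t(x)=-\tilde g_x-\partial_x\Gamma^t\,\tilde g_y
=-\partial_x\big[\tilde g(\Gamma^t(x),x)\big]
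=-\partial_x\big[g_j\big(y,(u^t)^{-1}(x)\big)\big].
\]
The last equality holds because $\tilde g\circ\Phi_j^t=g_j\circ\phi^t_{g_j}=g_j$.

By \eqref{ind} and Lemma~\ref{flow}, the derivatives of orders $1$ to $m$ of the map $\xi\mapsto u^t(s_j\xi)/s_j$ are bounded by $C$. Its Jacobian is within $1/2$ of $I$, so its inverse has the same property. The chain rule now gives
\[
\|\Gamma^1-\Gamma^0\|_{s_j,m-1}\le Cs_j^{-1}\|g_j\|_{s_j}\le C\mu s_j^{\,l-\nu}.
\]
Here $\Gamma^0$ and $\Gamma^1$ are the graphs produced by $\Phi_{j-1}$ and $\Phi_j$. By \eqref{interp}, these graphs converge in $C^p$ for every $p<l-\nu$. The limit has a symmetric Jacobian, and its graph is $\phi_*(y,\T^d)$.
\end{proof}

\subsection{End of the proof}

It remains to match the frequencies. This is the only place where non--degeneracy is used.

Let $y\in\D(4)$ and $T:=K_{yy}(y)^{-1}$. By \eqref{norm} and Lemma~\ref{conv}(ii),
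\begin{equation}\label{hess}
\|I-T\,\partial_y^2K_*(y+w)\|\le C\theta(\mu+|w|)\qquad(|w|\le1).
\end{equation}
Fix $c_1=c_1(d,\tau,l)<1$ small, and then take $c$ small. The map
\[
w\longmapsto w-T\big(\partial_yK_*(y+w)-K_y(y)\big)
\]
is $\frac12$--Lipschitz on the ball $|w|\le c_1/\theta$, and it moves $0$ by at most $C\theta\mu\le c_1/(4\theta)$. So it has a unique fixed point $w(y)$ in this ball, and $|w(y)|\le C\theta\mu$. The map $G:=\id+w$ sends $\D(4)$ into $\D(3)$ and satisfies $\partial_yK_*\circ G=K_y$. By \eqref{hess}, $\partial_y^2K_*$ is invertible at $G(y)$. By uniqueness and the implicit function theorem, $G$ is $C^1$ in the interior of $\D(4)$, with $\partial_yG=(T\,\partial_y^2K_*\circ G)^{-1}$. Hence $\|\partial_yw\|\le C\theta^2\mu$ there.

Restrict $w$ to $\D_\alpha$ and set $w:=0$ on $\R^d\setminus\D$. On the union $E$ of these two sets, $w$ is Lipschitz with constant $L:=C\theta^2\mu<1/2$. Indeed, a point of $\D_\alpha\subset\D(5)$ is joined to any point at distance less than $1$ by a segment in the interior of $\D(4)$, and for larger distances the bound on $|w|$ suffices. Put $G^*:=G|_{\D_\alpha}$ and $\D_*:=G^*(\D_\alpha)$. Then $G^*$ is a lipeomorphism satisfying \eqref{estG}, and Lemma~\ref{conv}(iii) applies to every $y_*\in\D_*$. Together with the rest of Lemma~\ref{conv}, this proves Part I.

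For Part II, extend each component of $w$ from $E$ to $\R^d$ by $\bar w_i(y):=\inf_{y'\in E}(w_i(y')+L|y-y'|)$. The map $\bar w$ is $L$--Lipschitz, so $\bar G:=\id+\bar w$ is a bijection of $\R^d$. It fixes every point outside $\D$ and maps $\D_\alpha$ onto $\D_*$. Thus $\D\setminus\D_*=\bar G(\D\setminus\D_\alpha)$. Since $\phi_*$ is a measure--preserving bijection of $\D\times\T^d$,
\[
\meas(\D\times\T^d\setminus\mathscr K)=(2\pi)^d\meas(\D\setminus\D_*)\le(2\pi)^d(1+L)^d\meas(\D\setminus\D_\alpha).
\]
This is \eqref{measure}.\qed

\appendix

\section{Reminders}\label{reminders}

\subsection{Mollifiers}

Fix a real kernel $\psi(y,x)=\psi^{(1)}(y)\psi^{(2)}(x)$ on $\R^{2d}$ as follows. The factor $\psi^{(1)}\in C_c^\infty(B_1(0))$ has integral $1$ and vanishing moments of orders $1$ to $m$; a bump function times a suitable polynomial will do. The Fourier transform of $\psi^{(2)}$ is smooth, even, equal to $1$ near $0$, and supported in $\{|k|_1\le1/2\}$. Convolution with $\psi_s:=s^{-2d}\psi(\cdot/s)$ then fixes all polynomials of degree at most $m$. We write $\Pi_s$ for convolution with $\psi$ in the variables $(y/s^\nu,x/s)$.

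\begin{lemma}\label{moll}
Let $0<s\le1$.
\begin{itemize}
\item[\rm(i)] Let $p\in\{l,m\}$, $z=(y,x)$ and $u\in C^p(B_1(y)\times\R^d)$. Let $J$ be the Taylor polynomial of $u$ at $z$ of degree $[p]$. Then
\[
|\partial^a(\psi_s*u)(z)-\partial^aJ(z)|\le C[u]_p\,s^{p-|a|_1}\qquad(|a|_1\le m).
\]
\item[\rm(ii)] For $f$ smooth and bounded on $\R^d\times\T^d$, we have $(\Pi_sf)_k=0$ if $|k|_1>1/(2s)$, and
\[
\|\Pi_sf\|_{s,m+2}\le C\sup|f|,\qquad \|f-\Pi_sf\|_s\le C\max_{|a|_1=m}\sup|\partial_s^af| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\psi_s*J=J$, the difference equals $\int\partial^a\psi_s(\zeta)\,(u-J)(z-\zeta)\,d\zeta$. Taylor's formula gives $|(u-J)(z-\zeta)|\le C[u]_p|\zeta|^p$, and the bound follows by scaling.

(ii) The first claim comes from the support of the Fourier transform of $\psi^{(2)}$. In the variables $(y/s^\nu,x/s)$ the operators $\partial^a_s$ are ordinary derivatives. The first bound is then obtained by putting them on the kernel. The second is (i) at scale $1$ with $p=m$.
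\end{proof}

\subsection{Hamiltonian flows}

\begin{lemma}\label{flow}
Let $g$ be smooth on $\R^d\times\T^d$, with $\|g\|_{s,m+1}\le\delta s^{\nu+1}$ and $\delta\le1$. For $f$ smooth on $\R^{2d}$, $|t|\le1$ and $n\le m$,
\[
\|f\circ\phi_g^t\|_{s,n}\le(1+C\delta)\|f\|_{s,n},\qquad
\|f\circ\phi_g^t\|'_{s,n}\le(1+C\delta)\|f\|'_{s,n}.
\]
\end{lemma}

\begin{proof}
Work in the variables $(y/s^\nu,x/s)$. There the vector field and its derivatives of order at most $m$ are bounded by $\delta$. Gronwall's inequality, applied to the variational equations by induction on the order, bounds the derivatives of $\phi_g^t-\id$ of order at most $m$ by $C\delta$. By the chain rule, each term of $\partial^a(f\circ\phi_g^t)-(\partial^af)\circ\phi_g^t$ is the product of a derivative of $f$, of order between $1$ and $|a|_1$, and of one or more derivatives of $\phi_g^t-\id$. Both inequalities follow.
\end{proof}

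\section{Comparison with Koudjinan's statement}\label{compare}

Nothing in this appendix is needed for Theorem~\ref{main}. We check that it implies \cite[Theorem~4]{Kou}, numbered as in the arXiv version. There one takes $\D'=\D(\alpha_*)$ with $\alpha_*:=\alpha^{1/(l-2\nu)}$, and the hypotheses include
\begin{equation}\label{khyp}
\eps\le\mathsf c\,\sK^{-\frac{l+2\nu}{l-2\nu}}\,\theta^{-a_0}\,\alpha^{\frac{2l}{l-2\nu}},\qquad\text{where } a_0\ge\frac{2l(l+3\nu)}{\nu(l-2\nu)},
\end{equation}
for a small constant $\mathsf c=\mathsf c(d,\tau,l)$.

\medskip\noindent{\bf Part I.} The regularity asserted in \cite{Kou} is: $\phi_*$ is $C^\beta$ in the sense of Whitney and $C^{\beta\nu}$ in $x$, for $\nu^{-1}<\beta<\beta_0:=\min\{\frac l{2\nu}-1+\frac1\nu,2\}$; $K_*$ is $C^2$ in the sense of Whitney; and the tori are $C^\nu$ graphs. All this follows by restriction to $\D_*$, since $\beta_0<\beta_1$, $2<l/\nu$ and $\nu<l-\nu$. The expression $(\partial_yK_*)^{-1}\circ K_y$ for $G^*$ is understood with the local inverse.

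To state the estimates of \cite{Kou}, put
\[
\sigma:=\Big(\frac{\eps^{3/2}}{\theta^{2l/\nu}\alpha\sqrt\sK}\Big)^{1/(l+\nu)},\qquad
\rho_0:=\frac{\sK\eps}{\alpha^2\sigma^{2\nu}},\qquad \rho:=C_*\rho_0,
\]
with a constant $C_*=C_*(d,l)>1$. The estimates are $\Lip(G^*-\id)<1/2$, $B_{\alpha_*/2}(\D_*)\subset\D$, and
\begin{gather}
|G^*-\id|\le\alpha\sigma^\tau/\theta,\label{k1}\\
\max\Big\{\frac{\sK|v_*-y|}{\alpha\sigma^\nu},\ \frac{|u_*-x|}\sigma,\ \|\partial_xu_*-I\|\Big\}\le\frac{8}{\theta^2(\log\rho^{-1})^{2\nu}}<1 .\label{k2}
\end{gather}

By \eqref{khyp} we have $\eps\le\alpha^2$, hence $\sigma\le1$, and
\[
\rho_0^{\,l+\nu}=\sK^{l+2\nu}\eps^{l-2\nu}\alpha^{-2l}\theta^{4l}\le\mathsf c^{\,l-2\nu}\theta^{-2l(l+\nu)/\nu}.
\]
So $\rho_0$ is small with $\mathsf c$, and $\theta^2\le\rho_0^{-\nu/l}$. Since $\eps/\sK\le\sK\eps/\alpha^2=\rho_0\sigma^{2\nu}\le1$ and $l>4$,
\[
\mu\le(\rho_0\sigma^{2\nu})^{1-2/l}\le\rho_0^{1-2/l}\sigma,\qquad
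\mu r=\sqrt{\mu\eps/\sK}=\sqrt{\mu\rho_0}\;\frac{\alpha\sigma^\nu}\sK\le\rho_0^{1-2/l}\,\frac{\alpha\sigma^\nu}\sK .
\]
With $\gamma:=1-(\nu+2)/l>0$, this gives
\[
\max\Big\{\frac\mu\sigma,\ \frac{\sK\mu r}{\alpha\sigma^\nu}\Big\}\le\theta^{-2}\rho_0^\gamma .
\]
For small $\mathsf c$, therefore, $\theta^2\mu\le c$, and \eqref{estG}, \eqref{estphi} imply \eqref{k1}, \eqref{k2}. Finally, $r\le\eps^{1/l}\le\mathsf c^{1/l}\alpha_*^2$ and $|G^*-\id|\le r$. Hence $\D'\subset\D(5r)$ and $B_{\alpha_*/2}(\D_*)\subset\D$.

\medskip\noindent{\bf Part II.} Let $\partial\D$ be smooth, with area $A$, principal curvatures $\lambda_i$ and minimal focal distance $\minfoc\le1/\max|\lambda_i|$. The bound in \cite{Kou} is
\begin{equation}\label{k3}
\meas(\D\times\T^d\setminus\mathscr K)\le(3\pi)^d\big(V(\hat\eps)+\meas(\D'\setminus\D_\alpha)\big),\qquad
\hat\eps:=\max\{\alpha\sigma^\tau/\theta,\alpha_*\},
\end{equation}
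where
\[
V(t):=\int_{\partial\D}\int_{-t}^t\prod_{i=1}^{d-1}(1-t'\lambda_i)\,dt'=2At+\cdots
\]
is Weyl's tube polynomial \cite{Gray}, written out in \cite{Kou} in terms of integrated mean curvatures.

The layer $\D\setminus\D'$ lies within Euclidean distance $\sqrt d\,\hat\eps$ of $\partial\D$. If $\hat\eps\le c_d\minfoc$ with $c_d<1$, the change of variables along the normals gives
\[
\meas(\D\setminus\D')\le\sqrt d\,A\hat\eps\,(1+\sqrt d\,c_d)^{d-1},\qquad V(\hat\eps)\ge2A\hat\eps\,(1-c_d)^{d-1}.
\]
Since $\sqrt d<(3/2)^d$, \eqref{measure} implies \eqref{k3} when $c_d=c_d(d)$ and $\mathsf c$ are small. For a given domain, the condition $\hat\eps\le c_d\minfoc$ holds for all small $\alpha$.

In \cite{Kou} it is $\alpha$, rather than $\hat\eps$, that is compared with $\minfoc$ and with the inradius of $\D$. This is not sufficient for \eqref{k3}. Indeed, let $d=3$ and $l>2\nu+1$, and let $\D$ be a fixed smooth solid of genus two, scaled by a large multiple of $\alpha$. As $\alpha\to0$ we have $\hat\eps\ge\alpha_*\gg\alpha$. So $\D'$ is empty, while $V(\hat\eps)=2A\hat\eps-\frac{8\pi}3\hat\eps^{\,3}<0$ by the Gauss--Bonnet theorem. The estimate \eqref{measure} needs no such restriction.

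\end{document}
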